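\documentclass[preprint,prb,aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{All-order congruences and differential transcendence of the
high-temperature expansion of O(2) models on a simple cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-temperature series of nearest-neighbor O(2) models on the simple
cubic lattice are known to 22nd order. We prove two results that hold to all
orders. For an arbitrary single-site potential, the coefficient of order $n$
is obtained modulo a prime $p$ from graphs with $O(p\log n)$ links; for the XY
model the reduction is explicit. From these congruences we deduce that the
susceptibility, the zero-momentum Green's functions, the moments of the
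two-point function, the second-moment correlation length and the free energy
satisfy no algebraic differential equation in $\beta$. This is proved for
every measure with finitely many (at least two) spin lengths, in particular
for the ddXY model at every $D$, and for the $\phi^4$ model at every
transcendental $\lambda$.
\end{abstract}

\maketitle

We study to all orders the series that Campostrini, Hasenbusch, Pelissetto and
Vicari tabulated through order $\beta^{22}$ in Ref.~\onlinecite{source}. The
spins $\vec\phi_x\in\mathbb{R}^2$ live on $\Z^d$. The simple cubic lattice is
$d=3$, and any $d\ge2$ is allowed. The Boltzmann weight is
\begin{equation}
\exp\Big(\beta\sum_{\langle xy\rangle}\vec\phi_x\cdot\vec\phi_y\Big)
\prod_x d\mu(\phi_x),
\end{equation}
where $\mu$ is a rotation-invariant probability measure with finite moments
$M_k=\int|\phi|^{2k}d\mu$. In the notation of Ref.~\onlinecite{source},
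$M_k=2^kk!\,c_k$. The standard examples are:
\begin{itemize}
\item[(i)] the XY model, with $|\phi|=1$;
\item[(ii)] the dynamically diluted XY (ddXY) model, with $|\phi|=1$ with
probability $1/(1+e^{-D})$ and $\phi=0$ otherwise;
\item[(iii)] the $\phi^4$ model, with
$d\mu\propto\exp[-|\phi|^2-\lambda(|\phi|^2-1)^2]\,d^2\phi$ and $\lambda>0$.
\end{itemize}

The observables are the zero-momentum connected functions ($\chi_2=\chi$)
\begin{equation}
\chi_{2j}=\sum_{x_2,\dots,x_{2j}}\langle\phi_{\alpha_1}(0)\phi_{\alpha_1}(x_2)
\cdots\phi_{\alpha_j}(x_{2j-1})\phi_{\alpha_j}(x_{2j})\rangle_c ,
\end{equation}
the moments and the energy
\begin{equation}
m_{2k}=\sum_x|x|^{2k}\langle\vec\phi_0\cdot\vec\phi_x\rangle,\qquad
E=\sum_{|x|=1}\langle\vec\phi_0\cdot\vec\phi_x\rangle ,
\end{equation}
the squared correlation length $\xi^2=m_2/(2d\chi)$, and the free energy per
site $F$, with $dF/d\beta=E/2$. All are regarded as power series in $\beta$. A
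series $f$ is \emph{differentially transcendental} if there is no nonzero
complex polynomial $P$ with $P(\beta,f,f',\dots,f^{(q)})=0$, for any $q$. Our
main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$. Assume either that $|\phi|$ takes finitely many values, and at
least two, or that $\mu$ is the $\phi^4$ measure with $\lambda$
transcendental. Then each of $\chi_{2j}$ $(j\ge1)$, $m_{2k}$ $(k\ge1)$,
$\xi^2$, $E$ and $F$ is differentially transcendental.
\end{theorem}

The first case contains the ddXY model at every real $D$, hence the improved
ddXY Hamiltonians of Refs.~\onlinecite{CHPV,CHPRV}. For these series no
differential approximant, of any order and degree, is exact, and no linear
recurrence with polynomial coefficients generates the terms. There is also no
finite closed form built from algebraic, elementary, Bessel, elliptic,
hypergeometric or Painlev\'e functions, since such expressions satisfy
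algebraic differential equations.

The proof rests on a result about the individual coefficients. Put
$z_x=\phi_x^{(1)}+i\phi_x^{(2)}$, $b=\beta/2$ and $K=\sum_{(x,y)}z_x\bar z_y$,
the sum running over ordered pairs of neighbors. The interaction weight is
then $e^{bK}$. Let $\kappa$ be the joint cumulant at $\beta=0$,
\begin{equation}\label{cum}
\kappa(X_1,\dots,X_l)=\sum_{\cal P}(-1)^{|{\cal P}|-1}(|{\cal P}|-1)!
\prod_{I\in{\cal P}}\Big\langle\prod_{i\in I}X_i\Big\rangle_0 ,
\end{equation}
where $\cal P$ runs over the partitions of $\{1,\dots,l\}$. We write
$X^{\times n}$ for a list of $n$ copies of $X$. Each of $O=\chi_{2j},m_{2k},E$
has the form
\begin{equation}\label{series}
O=\sum_{n\ge0}A_n\frac{b^n}{n!},\qquad A_n=\kappa(Q,K^{\times n}),
\end{equation}
where, with $S=\sum_xz_x$, the list $Q$ is respectively
\begin{equation}
\big(z_0,S^{\times(j-1)},\bar S^{\times j}\big),\qquad
\Big(z_0,\sum_x|x|^{2k}\bar z_x\Big),\qquad
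\Big(z_0,\sum_{|x|=1}\bar z_x\Big).
\end{equation}
We set $j=1$ in the last two cases. Each $A_n$ is a polynomial in the $M_k$
with integer coefficients. Only connected clusters containing the origin
contribute, so here and below every coefficient can be computed in a
sufficiently large finite box.

\begin{theorem}\label{cong}
Let $p$ be a prime and $K_i=\sum_{(x,y)}(z_x\bar z_y)^{p^i}$.

(a) If $n=n_0+n_1p+\dots+n_mp^m$ with integers $n_i\ge0$, then in
$\Z[M_1,M_2,\dots]$
\begin{equation}\label{digits}
A_n\equiv\kappa(Q,K^{\times n_0},K_1^{\times n_1},\dots,K_m^{\times n_m})
\pmod p .
\end{equation}

(b) In the XY model let $O$ be $\chi$, $m_{2k}$ or $E$, and let $E_n$ be the
coefficients (\ref{series}) of $E$. For every $n\ge p$,
\begin{equation}
A_n\equiv
\begin{cases}E_{(n+1)/p-1}&\text{if $p$ divides $n+1$},\\
0&\text{otherwise}\end{cases}
\pmod p .
\end{equation}
\end{theorem}

Taking for $n_i$ the base-$p$ digits of $n$, part (a) gives order $n$ modulo
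$p$ from graphs with at most $(p-1)(1+\log_pn)$ links, for the most general
potential. In part (b), the orders below $p$ of $O$ and $E$ fix the whole
series modulo $p$. For instance $A_{2p-1}\equiv E_1=2d$, so on the simple cubic
lattice $A_{25}\equiv6\pmod{13}$. Also, $A_{23}$ is divisible by every prime
from 5 to 23.

As far as we know, the series of Ref.~\onlinecite{source} are still the longest
for these models on this lattice. We do not add to them any coefficient known
exactly. Theorem~\ref{main} does not cover the pure XY model or algebraic
values of $\lambda$, such as $\lambda=2.07$; we leave these cases open. Some
hypothesis is needed. The Gaussian measure has $\chi=M_1/(1-d\beta M_1)$, and
in $d=1$ the ddXY model is solved in terms of Bessel functions.

The question of which lattice series obey differential equations has been
pursued mainly for the Ising model.\cite{GE,GJMP} Luo and Tian\cite{LT} proved
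differential transcendence of its free energy in a nonzero field, at every such
field for $d=2$ and outside a countable set in any $d\ge2$. In zero field and
$d=3$, Tu\cite{Tu} and Li \emph{et al.}\cite{LLQS} obtained obstructions for
anisotropic couplings. For equal couplings, Ref.~\onlinecite{LLQS} uses
reduction modulo 2 to exclude linear equations for the partition function per
site, and leaves even linear equations open for the free energy. We know of no
earlier proof of differential transcendence for an isotropic zero-field
nearest-neighbor spin model on the simple cubic lattice. Congruences like
Theorem~\ref{cong}(b) were found by Carlitz\cite{Carlitz} for quotients of
Bessel functions, which correspond to a single link. Lucas-type congruences
were used to prove algebraic independence in Ref.~\onlinecite{ABD}.
Linearizing an equation of minimal degree is a standard device, used for
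instance in Ref.~\onlinecite{LLQS}.

The idea of the proof of Theorem~\ref{main} is that the higher digits in
Eq.~(\ref{digits}) behave as replicas, coupled to the model through the spin
lengths. A differential equation in $\beta$ would therefore remain valid under
infinitely many perturbations of the Hamiltonian. Since it has finite order,
some perturbation would have no effect to first order. The congruences then
force this perturbation to have zero variance, which is impossible for $d\ge2$.

We begin with a cumulant version of the classical fact that, in characteristic
$p$, the $p$th power of a derivation is a derivation.

\begin{lemma}\label{frob}
Let $\langle\cdot\rangle_0$ take values in a commutative ring $R$, and let
$\cal Y$ be a nonempty list. Then
$\kappa({\cal Y},X^{\times p})\equiv\kappa({\cal Y},X^p)$ modulo $pR$.
\end{lemma}

\emph{Proof.} Permute the $p$ copies of $X$ cyclically in Eq.~(\ref{cum}).
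Partitions that are not invariant come in orbits of $p$ equal terms. In an
invariant partition, the block of the first copy is either fixed or has $p$
distinct images. In the second case the copies are singletons. There are then
at least $p+1$ blocks, and $p$ divides $(|{\cal P}|-1)!$. In the first case all
copies lie in one block, and these partitions give $\kappa({\cal Y},X^p)$.
$\square$

Since $K^p\equiv K_1$ and $K_i^p\equiv K_{i+1}$ modulo $p$, repeated use of
Lemma~\ref{frob} and multilinearity prove Theorem~\ref{cong}(a). The same proof
allows further arguments to be added to $Q$.

We now introduce the replicas. From here on $M_k$ may be any real sequence with
$M_0=1$, the series being defined by Eq.~(\ref{series}). A \emph{labelling}
consists of a finite set of labels $a$, numbers $t_a\ge0$, and real numbers
$M_k^a$ with
\begin{equation}
\sum_aM_k^a=M_k,\qquad M_0^a>0 .
\end{equation}
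Let $R\subset\mathbb{R}$ be a ring containing all $t_a$ and $M_k^a$. A
homomorphism $\pi$ from $R$ to a field of characteristic $p$ is
\emph{admissible} if
\begin{equation}\label{adm}
\pi(t_a)\in\F_p,\qquad \pi(M^a_{k+p})=\pi(t_aM_k^a)
\quad\text{for all $a$ and $k\ge0$}.
\end{equation}
Give each site a label $a_x$ and $m\ge1$ auxiliary spins
$\zeta_{l,x}=\sqrt{t_{a_x}}\,e^{i\psi_{l,x}}$, $l=1,\dots,m$, with independent
uniform angles. Precisely, $\langle\cdot\rangle_0$ is the product over sites of
the linear functional
\begin{equation}\label{site}
\Big\langle{\bf 1}_a\,z^k\bar z^l\prod_i\zeta_i^{k_i}\bar\zeta_i^{l_i}
\Big\rangle_0
=\delta_{kl}\,M_k^a\prod_i\delta_{k_il_i}t_a^{k_i},
\end{equation}
with $0^0=1$. It need not be positive in $z$. The labels, however, are ordinary
independent random variables with probabilities $M_0^a$. Set
\begin{equation}
J_i=\sum_{(x,y)}\zeta_{i,x}\bar\zeta_{i,y},\qquad
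B_x=\sum_{y:\,|y-x|=1}\zeta_{1,x}\bar\zeta_{1,y},
\end{equation}
so that $J_1=\sum_xB_x$. For $\nu=(n_1,\dots,n_m)$ write
$J^{\times\nu}=(J_1^{\times n_1},\dots,J_m^{\times n_m})$. In what follows $U$
is either absent or an $R$-valued function of the labels in the box.

\begin{lemma}\label{replica}
Let $\pi$ be admissible, with $p>j$. Let $n=n_0+n_1p+\dots+n_mp^m$, where
$n_0\le p-j$, $n_i\le p-2$ for $1\le i<m$, and $n_m$ is arbitrary. Then
\begin{equation}
\pi\,\kappa(Q,U,K^{\times n})
=\pi\,\kappa(Q,U,K^{\times n_0},J^{\times\nu})
+\delta_{n_0,p-j}\,\pi\,\kappa(B_0,U,J^{\times\nu}).
\end{equation}
\end{lemma}

\emph{Proof.} Apply Eq.~(\ref{digits}) to the left side. Expand the arguments
in monomials and the cumulant in moments, and fix the labels in each moment. We
compare every term with the one in which the factors $z^{p^i},\bar z^{p^i}$
coming from $K_i$ are replaced by $\zeta_i,\bar\zeta_i$.

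At a given site, a block of the partition contains
\[
z^{k+\sum_ip^ik_i}\;\bar z^{\,l+\sum_ip^il_i}.
\]
Here $k,l\le n_0+j\le p$ count the factors from $Q$ and $K^{\times n_0}$, and
$k_i,l_i\le n_i$. Suppose $|k-l|<p$. Reducing modulo successive powers of $p$
shows that the two exponents agree exactly when $k=l$ and $k_i=l_i$ for all
$i$. In that case Eq.~(\ref{adm}) gives
\[
\pi\big(M^a_{k+\sum p^ik_i}\big)=\pi\big(M_k^a\,t_a^{\sum p^{i-1}k_i}\big)
=\pi\big(M_k^a\,t_a^{\sum k_i}\big),
\]
as in Eq.~(\ref{site}). So the two terms agree unless $|k-l|=p$ at some site of
some block.

If that happens, then $n_0=p-j$ and the block contains all of $Q$ and
$K^{\times n_0}$. The replica term is zero. The original term is zero too,
unless $p$ divides $k-l$ at every site. Since $k$ and $l$ each sum to $p$ over
the sites, the monomials taken from $Q$ and $K^{\times n_0}$ must then have
product $z_x^p\bar z_y^p$ with $x\ne y$. We have $x=0$ because $Q$ contains
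$z_0$, and $|y|=1$ because $n_0\ge1$. Each such $y$ arises from exactly one
choice of monomials, with coefficient one. Merging the entries of $Q$ and
$K^{\times n_0}$ into a single argument does not change the number of blocks.
Hence the exceptional terms add up to
\[
\kappa\Big(\sum_{|y|=1}z_0^p\bar z_y^p,\,U,\,K_1^{\times n_1},\dots,
K_m^{\times n_m}\Big).
\]
The previous comparison, now with $k=l=0$ and $k_1,l_1\le n_1+1$, identifies
its image with $\pi\,\kappa(B_0,U,J^{\times\nu})$. $\square$

For the XY model take one label, $t=1$, $R=\Z$, $m=1$, and let $\pi$ be
reduction modulo $p$. The field $\zeta_1$ is an independent copy of $z$. For
$n_1\ge1$ the first cumulant on the right therefore vanishes, and the second is
$E_{n_1}$. This proves Theorem~\ref{cong}(b).

Next we express Lemma~\ref{replica} through generating functions. With
$T=(T_1,\dots,T_m)$ and multi-index notation, define
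\begin{align}
O_U&=\sum_n\kappa(Q,U,K^{\times n})\frac{b^n}{n!},\nonumber\\
\tilde O_U&=\sum_{n_0,\nu}\kappa(Q,U,K^{\times n_0},J^{\times\nu})
\frac{b^{n_0}T^\nu}{n_0!\,\nu!},\\
\varepsilon_U&=\sum_\nu\kappa(B_0,U,J^{\times\nu})\frac{T^\nu}{\nu!}.\nonumber
\end{align}
We drop the subscript when $U$ is absent. Thus $\tilde O$ is the observable
computed with weight $\exp(bK+\sum_iT_iJ_i)$, and $\varepsilon$ is the mean of
$B_0$ with this weight at $b=0$. The subscript denotes the first-order response
to adding a multiple of $U$ to the exponent.

The angles can be integrated out at fixed labels. Let $\kappa_\psi$ be the
cumulant over the angles, and put
\begin{equation}
W_k^x=\kappa_\psi(B_x,J_1^{\times(k-1)}),\qquad
W_k=\sum_xW_k^x=\kappa_\psi(J_1^{\times k}).
\end{equation}
A cumulant $\kappa_\psi$ of oriented links vanishes unless they form a
connected graph with equal in-degree and out-degree at each vertex. So $W_k^x$
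is an integer polynomial in the $t_{a_y}$ with $y$ near $x$. The angular
average of $e^{T_iJ_i}$ is $\exp(\sum_kW_kT_i^k/k!)$.

Let $O(b,s)$ be the observable computed with weight $\exp(bK+\sum_ks_kW_k)$, as
a formal series in $b,s_1,s_2,\dots$. Let $\omega_k(s)$ be the mean of $W_k^0$
with this weight at $b=0$. Then
\begin{equation}\label{subst}
\tilde O=O(b,s),\qquad
\varepsilon=\sum_{k\ge1}\frac{T_1^{k-1}}{(k-1)!}\,\omega_k(s),
\qquad\text{where}\quad s_k=\frac1{k!}\sum_{i=1}^mT_i^k .
\end{equation}
For $U=\sum_ku_kW_k$ the same formulas hold with $\sum_ku_k\partial/\partial
s_k$ applied to $O(b,s)$ and $\omega_k(s)$. Power sums are algebraically
independent, and so $T_1,s_1,\dots,s_N$ are algebraically independent when
$m>N$. Assigning degree $k$ to $s_k$ and working degree by degree, we obtain:
\begin{itemize}
\item[(I)] A series in $b,T_1,s_1,s_2,\dots$ that vanishes under the
substitution (\ref{subst}) for every $m$ is zero.
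\end{itemize}

\begin{proposition}\label{crit}
Let $d\ge2$ and $M_1\ne0$. Suppose there is a labelling whose $t_a$ are not all
equal, and a sequence of admissible homomorphisms $\pi$ with $p\to\infty$, such
that
\begin{itemize}
\item[(N)] each nonzero element of $R$ is sent to zero by only finitely many of
them.
\end{itemize}
Then $\chi_{2j}$, $m_{2k}$, $\xi^2$, $E$ and $F$ are differentially
transcendental.
\end{proposition}

\emph{Proof.} An equation for $F$ would give one for its derivative, so $F$
follows from $E$. To treat the other cases together, write $f=O/\Delta$, where
either $\Delta=1$, or $O=m_2$ and $\Delta=\chi$. In the first case
$\tilde\Delta=\Delta(b,s)=1$ and $\Delta_U=\tilde\Delta_U=0$. Let
$\theta=b\,\partial/\partial b$.

\emph{Step 1: identities pass to the replicas.} The series $\sum C_nb^n/n!$
with $C_n\in R$ form a ring. Fix $m$ and $N$, take $p>N+j$, and define
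\begin{equation}
\Phi\Big(\sum_nC_n\frac{b^n}{n!}\Big)=
\sum_{n_0\le p-j}\;\sum_{n_1,\dots,n_m<N}
\pi(C_{n_0+n_1p+\dots+n_mp^m})\frac{b^{n_0}T^\nu}{n_0!\,\nu!}.
\end{equation}
The values are taken modulo $b^{p-j+1},T_1^N,\dots,T_m^N$. Lucas' theorem
states that $\binom n{n'}\equiv\prod_i\binom{n_i}{n_i'}\pmod p$ in terms of
base-$p$ digits. It shows that $\Phi$ is a ring homomorphism. Moreover
$\Phi(b)=b$, and $\Phi$ commutes with $\theta$ because $n\equiv n_0$.
Lemma~\ref{replica} reads
\begin{equation}\label{Phi}
\Phi(O_U)=\pi[\tilde O_U]+\frac{b^{p-j}}{(p-j)!}\,\pi[\varepsilon_U].
\end{equation}
Here $\pi[\cdot]$ applies $\pi$ to the coefficients of
$b^{n_0}T^\nu/(n_0!\,\nu!)$ and truncates. It too is a ring homomorphism
commuting with $\theta$. We conclude:
\begin{itemize}
\item[(T)] A polynomial identity over $R$ among $b$, the series $O$, $\Delta$,
$O_U$, $\Delta_U$ and their $\theta$-derivatives remains true when each series
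is replaced by its tilde version.
\end{itemize}
Indeed, fix a coefficient of the tilde expression, and take $N$ large enough to
retain it. It is an element of $R$. For large $p$ its order in $b$ is below
$p-j$, so Eq.~(\ref{Phi}) shows that $\pi$ sends it to zero. By (N) it is zero.

\emph{Step 2: a perturbation with no response.} Suppose that $f$ is not
differentially transcendental. Then
\begin{equation}\label{ade}
P(b,f,\theta f,\dots,\theta^qf)=0
\end{equation}
for a nonzero polynomial $P(b,X_0,\dots,X_q)$. This is a linear system for the
coefficients of $P$, defined over the fraction field of $R$. We may therefore
take $P$ over $R$, and of minimal total degree.

Multiply Eq.~(\ref{ade}) by a power of $\Delta$ and apply (T) and (I). The
series $\Delta(b,s)$ is invertible, since its constant term is $1$ or $M_1$.
Hence $f(b,s)=O(b,s)/\Delta(b,s)$ satisfies Eq.~(\ref{ade}) identically in $s$.
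Differentiating at $s=0$, we find that every $\partial f/\partial s_k|_{s=0}$
is annihilated by
\begin{equation}
L=\sum_{i=0}^q\frac{\partial P}{\partial X_i}(b,f,\dots,\theta^qf)\,\theta^i .
\end{equation}
Some $\partial P/\partial X_i$ is a nonzero polynomial, and by minimality it
does not vanish on $f$. So $L\ne0$, and its power-series solutions over the
fraction field of $R$ form a space of dimension at most $q$.

Consider the $q+2$ indices $k=2,4,\dots,2q+4$. The corresponding solutions obey
at least two independent linear relations, so one more linear condition can be
imposed. We obtain $W=\sum_ku_kW_k$, with $u_k\in R$ not all zero, such that
\begin{equation}\label{null}
\Delta\,O_W-O\,\Delta_W=0,\qquad \chi_W|_{b=0}=0 .
\end{equation}

\emph{Step 3: $W$ has zero variance per site.} By (T),
$\tilde\Delta\tilde O_W-\tilde O\tilde\Delta_W$ vanishes identically, including
its terms of order $b^{p-j}$. When we apply $\Phi$ to the first equation in
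(\ref{null}), only the terms containing $\varepsilon$ or $\varepsilon_W$ in
Eq.~(\ref{Phi}) are left.

If $\Delta=1$, this gives $\pi[\varepsilon_W]=0$. Since $N$ is arbitrary, (N)
yields $\varepsilon_W=0$.

If $f=m_2/\chi$, then $j=1$ for both series and we work modulo $b^p$. The
factors multiplying $b^{p-1}$ are thus evaluated at $b=0$, where $\tilde m_2$
and $\tilde m_{2,W}$ vanish. Using (N) we get
\begin{equation}
\varepsilon_W\,\tilde\chi|_{b=0}=\varepsilon\,\tilde\chi_W|_{b=0}.
\end{equation}

In either case insert Eq.~(\ref{subst}), use (I), and set $s=0$ while keeping
$T_1$ free. In the second case $\tilde\chi|_{b=0}$ becomes $M_1\ne0$, and the
right side becomes zero by Eq.~(\ref{null}). Comparing powers of $T_1$ gives,
for every $k$,
\begin{equation}
{\rm Cov}(W_k^0,W)=\sum_lu_l\frac{\partial\omega_k}{\partial s_l}(0)=0 .
\end{equation}
The covariance refers to the independent labels. With $W^x=\sum_ku_kW_k^x$,
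translation invariance and finite range imply, for growing cubes $\Lambda$,
\begin{equation}\label{zero}
\lim_\Lambda\frac1{|\Lambda|}{\rm Var}\Big(\sum_{x\in\Lambda}W^x\Big)
=\sum_x{\rm Cov}(W^0,W^x)=0 .
\end{equation}

\emph{Step 4: the variance is positive.} Let $k$ be the largest index with
$u_k\ne0$. Since $k$ is even and $d\ge2$, the lattice contains a cycle through
$k$ distinct sites. For $k=2$ this means a link traversed in both directions.
Call its set of sites $\Gamma$. Let $\bar t$ and $\sigma^2>0$ be the mean and
variance of $t_{a_x}$, and put
\begin{equation}
\tau_\Gamma=\prod_{x\in\Gamma}(t_{a_x}-\bar t\,).
\end{equation}
The translates of $\tau_\Gamma$ have mean zero, are mutually orthogonal, and
have squared norm $\sigma^{2k}$.

A nonzero term of $W_l$ has $l$ oriented links, with equal in-degree and
out-degree at each vertex. It therefore involves at most $l$ sites. It involves
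exactly $l$ only if the links form one oriented cycle, and then it equals the
product of the $t_{a_x}$ along the cycle. Any term that misses a site of
$\Gamma$ is orthogonal to $\tau_\Gamma$. For $\Gamma$ well inside $\Lambda$ it
follows that
\begin{equation}
\Big\langle\tau_\Gamma\sum_{x\in\Lambda}W^x\Big\rangle_0
=u_k\,k!\,N_\Gamma\,\sigma^{2k},
\end{equation}
where $N_\Gamma\ge1$ counts the oriented $k$-cycles on $\Gamma$. By Bessel's
inequality, applied to the translates of $\tau_\Gamma$, the limit in
Eq.~(\ref{zero}) is at least $(u_kk!N_\Gamma)^2\sigma^{2k}>0$. This
contradiction proves the proposition. $\square$

It remains to check the hypotheses of Proposition~\ref{crit} for the two
classes of measures.

\emph{The ddXY model and measures with finitely many lengths.} Let $|\phi|^2$
take the distinct values $t_a$ with probabilities $\rho_a>0$. Then $M_1>0$. We
set
\begin{equation}
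M_k^a=\rho_at_a^k,
\end{equation}
and let $R$ be the ring generated by the $\rho_a$ and $t_a$. We use Cassels'
embedding theorem.\cite{Cassels} Given a finitely generated extension of $\Q$
and finitely many nonzero elements of it, there are infinitely many primes $p$
for which the field embeds in $\Q_p$ with those elements mapped to $p$-adic
units.

Enumerate the nonzero elements of $R$. For each $i$, apply the theorem to the
first $i$ of them together with the nonzero generators, choosing the primes to
increase with $i$. Reduction modulo $p$ gives homomorphisms $\pi:R\to\F_p$
satisfying (N). They are admissible because $\pi(t_a)^p=\pi(t_a)$. This proves
the first case of Theorem~\ref{main}.

\emph{The $\phi^4$ model.} The variable $r=|\phi|^2$ has density proportional
to $e^{-\lambda(r-r_0)^2}$ on $r\ge0$, where $r_0=1-1/(2\lambda)\ne0$.
Replacing $M_k$ by $M_k/r_0^k$ changes $O(b)$ into $r_0^{-j}O(b/r_0)$. This
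does not affect the claim, whatever the sign of $r_0$, and we make the
replacement. Integration by parts then gives
\begin{equation}\label{rec}
M_{k+1}=M_k+kv\,M_{k-1}\quad(k\ge1),\qquad M_0=1,\quad M_1=1+w .
\end{equation}
Here $v=2\lambda/(2\lambda-1)^2$ is transcendental, and $w\ne0$ is the boundary
term at $r=0$. Also $M_1=\langle r\rangle_0/r_0\ne0$.

Write $M_k=g_k+wh_k$, where $g_k,h_k\in\Z[v]$ solve the same recurrence with
$(g_0,g_1)=(1,1)$ and $(h_0,h_1)=(0,1)$. Induction shows that
\begin{equation}
g_k=\sum_l\binom k{2l}(2l-1)!!\,v^l,\qquad
h_{2l+1}=(2l)!!\,v^l+\text{lower powers of }v .
\end{equation}
Modulo an odd prime $p$, therefore, $g_p\equiv1$ and $h_p$ has degree exactly
$(p-1)/2$. Furthermore, any solution $X_k$ of the recurrence has
$X_{p+1}\equiv X_p$, and $X_{k+p}$ obeys the same recurrence modulo $p$. Hence
\begin{equation}\label{shift}
g_{k+p}\equiv g_k,\qquad M_{k+p}\equiv M_p\,g_k\pmod p .
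\end{equation}

Choose $\rho\in(0,1)$ transcendental over $\Q(v,w)$. Take two labels, with
\begin{equation}
t_1=1,\quad M_k^1=\rho g_k;\qquad t_0=0,\quad M_k^0=M_k-\rho g_k ,
\end{equation}
and let $R_0=\Z[v,w]$ and $R=R_0[\rho]$.

We first define $\pi$ on $R_0$. If $w$ is transcendental over $\Q(v)$, let
$\pi$ be reduction to $\F_p(v,w)$. Otherwise $w$ is integral over $\Z[v,1/c]$
for some nonzero $c\in\Z[v]$. For large $p$, the reduction
$\Z[v,1/c]\to\F_p(v)$ then extends to this integral extension, with values in
an algebraic closure of $\F_p(v)$. In both cases give the target field a
non-Archimedean absolute value that equals $e^{\deg_v}$ on polynomials.

A fixed nonzero $x\in R_0$ satisfies a polynomial equation with nonzero leading
and constant coefficients. The coefficients lie in $\Z[v,w]$ in the first case
and in $\Z[v]$ in the second. For large $p$ the leading and constant
coefficients stay nonzero, and all degrees in $v$ stay bounded. Consequently
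\begin{equation}\label{bound}
C_x^{-1}\le|\pi(x)|\le C_x
\end{equation}
for all large $p$, with $C_x$ independent of $p$.

Extend $\pi$ to $R$ by $\pi(\rho)=\pi(M_p)=1+\pi(w)\pi(h_p)$.
Equation~(\ref{shift}) gives
\[
\pi(M^1_{k+p})=\pi(M_k^1),\qquad
\pi(M^0_{k+p})=\pi\big((M_p-\rho)g_k\big)=0,
\]
so $\pi$ is admissible. Since $w\ne0$ and $|\pi(h_p)|=e^{(p-1)/2}$,
Eq.~(\ref{bound}) implies $|\pi(\rho)|\to\infty$. A nonzero element of $R$ is a
nonzero polynomial in $\rho$ over $R_0$. By Eq.~(\ref{bound}), the image of its
leading term exceeds the images of all other terms in absolute value once $p$
is large. Thus (N) holds, and Proposition~\ref{crit} completes the proof of
Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{source} M. Campostrini, M. Hasenbusch, A. Pelissetto, and E. Vicari,
\emph{22nd order high-temperature expansion of nearest-neighbor models with
O(2) symmetry on a simple cubic lattice}, cond-mat/0701069.

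\bibitem{CHPV} M. Campostrini, M. Hasenbusch, A. Pelissetto, and E. Vicari,
Phys. Rev. B {\bf 74}, 144506 (2006) [cond-mat/0605083].

\bibitem{CHPRV} M. Campostrini, M. Hasenbusch, A. Pelissetto, P. Rossi, and
E. Vicari, Phys. Rev. B {\bf 63}, 214503 (2001) [cond-mat/0010360].

\bibitem{GE} A. J. Guttmann and I. G. Enting, Phys. Rev. Lett. {\bf 76}, 344
(1996).

\bibitem{GJMP} A. J. Guttmann, I. Jensen, J.-M. Maillard, and J. Pantone,
\emph{Is the full susceptibility of the square-lattice Ising model a
differentially algebraic function?}, arXiv:1607.04168.

\bibitem{LT} R. Luo and J. Tian, \emph{Droplets obstruct Onsager-type solutions
of the Ising model in a magnetic field}, arXiv:2610.20569; \emph{Galois
conjugation, droplet growth, and the differential transcendence of the Ising
model in nonzero field}, arXiv:2611.08033.

\bibitem{Tu} Z. C. Tu, \emph{Cyclotomic resonances and generic non-D-finiteness
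of the three-dimensional Ising model}, arXiv:2611.37518.

\bibitem{LLQS} J. Li, Y. Li, Y. Qi, and H.-Y. Sun, \emph{Differential
transcendence and non-holonomicity of the three-dimensional Ising model},
arXiv:2612.02396.

\bibitem{Carlitz} L. Carlitz, Arch. Math. {\bf 6}, 121 (1955); Proc. Amer.
Math. Soc. {\bf 14}, 1 (1963).

\bibitem{ABD} B. Adamczewski, J. P. Bell, and E. Delaygue, \emph{Algebraic
independence of $G$-functions and congruences ``\`a la Lucas''},
arXiv:1603.04187.

\bibitem{Cassels} J. W. S. Cassels, Bull. Austral. Math. Soc. {\bf 14}, 193
(1976).

\end{thebibliography}

\end{document}
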